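\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\def\Ham{\mathrm{Ham}}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cR{\mathcal R}
\def\eps{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}
\title{Generation of Hamiltonian maps by an optimal number of shears}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that an analytic Hamiltonian map of $\T^n\times\T^n$ is $\eps$-close, on a fixed complex neighborhood, to a composition of $O(\log^n(1/\eps))$ shears, and that this order is optimal. For an arbitrary symplectic form on a product of two closed manifolds, we show that shears generate a dense group exactly when the form is not a direct sum. In the analytic case the same bound then holds, with $n$ replaced by the smaller of the two dimensions.
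\end{abstract}

\section{Statement of the results.}
Let $Q$ and $P$ be closed connected real-analytic manifolds of positive dimension. Let $\omega$ be any analytic symplectic form on $V:=Q\times P$. We write $(q,p)$ for the points of $V$ and put
\[2n:=\dim V,\qquad d:=\min(\dim Q,\dim P).\]
The \emph{standard case} is $Q=P=\T^n$ with $\omega=\sum_i dp_i\wedge dq_i$; there $d=n$. We call $\omega$ \emph{split} if it is the sum of a form on $Q$ and a form on $P$. This never happens if the factors have odd dimension, nor in the standard case.

A function $H$ defines a vector field $X_H$ by $\omega(\cdot,X_H)=dH$, and a flow $\phi^t_H$. For a time-dependent Hamiltonian $H=(H_t)_{0\le t\le1}$, we denote by $\phi_H$ the map from time $0$ to time $1$.

Fix complexifications of $Q$ and $P$, with Hermitian metrics invariant under conjugation. Let $Q_\rho$ and $P_\rho$ be the open $\rho$-neighborhoods of $Q$ and $P$, let $V_\rho:=Q_\rho\times P_\rho$, and let $\|\cdot\|_\rho$ be the supremum norm on $V_\rho$. For two maps we put
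\[\dist_\rho(f,g):=\sup_{x\in V_\rho}\dist(f(x),g(x)).\]
These quantities are infinite if the objects do not extend holomorphically to $V_\rho$. The group $\Ham^\omega(V)$ consists of the maps $\phi_H$ such that all $H_t$ extend to one $V_\rho$, continuously in $t$. A sequence $f_j$ converges to $f$ in $C^\omega$ if $\dist_\rho(f_j,f)\to0$ for some $\rho>0$.

Let $\cA$ and $\cB$ be the algebras of real-analytic functions of $q$ alone and of $p$ alone. A \emph{shear} with \emph{potential} $h\in\cA\cup\cB$ is the map $\phi^1_h$. In the standard case these are the familiar maps
\[(q,p)\mapsto(q,p-\nabla v(q))\quad\text{and}\quad(q,p)\mapsto(q+\nabla\tau(p),p).\]
A \emph{word of length $M$} is a composition $w=\phi^1_{h_M}\circ\dots\circ\phi^1_{h_1}$ of $M$ shears. Its \emph{size on $V_\rho$} is $\sum_i\|h_i\|_\rho$.

Berger and Turaev \cite{BT} proved that words are dense in $\Ham^\omega(V)$ in the standard case. They asked \cite[Remark 1.4]{BT} what happens for other symplectic forms on the torus and for other products. We answer this question and determine how long the words have to be.

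\begin{theorem*}(Main)
The words are dense in $\Ham^\omega(V)$ if and only if $\omega$ is not split. In that case, for every $f\in\Ham^\omega(V)$ there are $\rho,C>0$ with the following property. For every $\eps\in(0,\frac12)$ there is a word $w$, of size at most $C$ on $V_\rho$, such that
\[\dist_\rho(f,w)\le\eps\qquad\text{and}\qquad \mathrm{length}(w)\le C\log^d(1/\eps).\]
\end{theorem*}

The bound on the length is sharp for every non-split form.

\begin{theorem}\label{lower}
Assume that $\omega$ is not split. There is a dense set of maps $f\in\Ham^\omega(V)$ with the following property. For all $\rho,L>0$ there is $c>0$ such that, for every small enough $\eps$, a word $w$ with $\dist_\rho(f,w)\le\eps$ satisfies
\[\mathrm{length}(w)\ge c\log^d(1/\eps)\]
in each of the following cases:
\begin{itemize}
\item[(a)] $Q$ and $P$ are tori, $\omega$ is constant, and the potentials of $w$ are arbitrary;
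\item[(b)] $V$ and $\omega$ are arbitrary, and $w$ has size at most $L$ on $V_\rho$.
\end{itemize}
\end{theorem}

So, in the standard case, $M$ shears approximate every analytic Hamiltonian map with an error $O(\exp(-cM^{1/n}))$. The exponent $1/n$ cannot be improved, however large the shears are allowed to be. The same holds for the two other phase spaces of \cite{BT}.

\begin{corollary}\label{open}
Let $V=\T^n\times\R^n$ or $\R^n\times\R^n$, with the form $\sum_i dp_i\wedge dq_i$. Let $f$ be an analytic Hamiltonian map of $V$ and let $K\subset V$ be compact and non-empty. Then there is a complex neighborhood of $K$ on which $f$ is $\eps$-close to a word of length $O(\log^n(1/\eps))$, as $\eps\to0$. For some $f$, no smaller order is possible.
\end{corollary}

The criterion for density does not require analyticity.

\begin{theorem}\label{smooth}
Let $\omega$ be a smooth symplectic form on a product $V=Q\times P$ of closed connected smooth manifolds of positive dimension. The shears with smooth potentials generate a $C^\infty$-dense subgroup of the group of Hamiltonian diffeomorphisms if and only if $\omega$ is not split.
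\end{theorem}

\begin{remark}
We do not know whether the restriction on the size in Theorem \ref{lower}(b) can be dropped for non-constant forms. The proof of (a) uses derivatives of unbounded order, so it does not give the rate in a fixed $C^r$ norm.
\end{remark}

The closest earlier work is \cite{BT}, which was preceded by \cite{Tur} for smooth maps of $\R^{2n}$. From \cite{BT} we take the plan of writing a Hamiltonian as a sum of Poisson brackets of potentials, and of realizing the brackets by commutators. There the brackets are found by a Fourier computation for constant forms, and the product formulas converge only polynomially in the number of factors. These density theorems are used in control theory \cite{KPS} and in the design of symplectic neural networks \cite{BTM,Jin}, where the length corresponds to the depth. Density of groups generated by a few flows is studied in \cite{AS,DeT}. Holomorphic counterparts go back to \cite{AL}; see \cite{AH,HK} for recent symplectic ones. We know of no earlier polylogarithmic bound, or lower bound, for the number of shears.

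Three further ideas are borrowed. Finding a module inside a Lie algebra, and then removing its zeros by transitivity, is the strategy of Kaliman and Kutzschebauch \cite{KK}. Correcting an error repeatedly by commutators is the principle of the Solovay--Kitaev algorithm \cite{DN}; we combine it with shrinking complex domains, as in KAM theory. The lower bounds follow the counting methods developed around Hilbert's thirteenth problem \cite{KT,Vit,War}.

\section{Proof of the main theorem}
We put $\{F,G\}:=X_FG$, so that $[X_F,X_G]=X_{\{F,G\}}$. Divergences are taken with respect to $\omega^n$, so that $X_Fu=\dv(uX_F)$. Functions and vector fields are regarded as differential operators. In particular, $X\circ h$ is the operator $u\mapsto X(hu)$.

By Grauert's embedding theorem \cite{Gra}, there are $g_1,\dots,g_m\in\cA\cup\cB$ whose differentials span every cotangent space of $V$. Hence there are analytic $1$-forms $\gamma_j$ such that $\xi=\sum_j\gamma_j(\xi)X_{g_j}$ for every vector field $\xi$: take the coefficients of least Euclidean norm. Consequently
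\begin{equation}\label{div}
\dv\xi=\sum_j X_{g_j}\big(\gamma_j(\xi)\big).
\end{equation}

If $\omega$ is split, every word is a product of a map of $Q$ and a map of $P$, and so is every $C^0$ limit of words. For non-constant $a\in\cA$ and $b\in\cB$, the flow of $ab$ does not consist of such maps. So the words are not dense.

Next suppose that $\{a,b\}=0$ for all $a\in\cA$ and $b\in\cB$. The fields $X_a$ span the $\omega$-orthogonal of $TP$, and they are tangent to the first factor. So $TQ$ and $TP$ are $\omega$-orthogonal, and $d\omega=0$ then forces $\omega$ to be split. \emph{From now on $\omega$ is not split}, so some $\{a,b\}$ is not identically zero.

In local coordinates $(q_i)$ on $Q$ and $(p_j)$ on $P$, define
\begin{equation}\label{D}
Du:=\dv\Big(\sum_i\partial_{q_i}u\,X_{q_i}\Big)=\sum_{i,j}\{q_i,p_j\}\,\partial_{q_i}\partial_{p_j}u .
\end{equation}
The second equality holds because $\{q_i,q_k\}$ is antisymmetric. The vector field in parentheses does not depend on the coordinates, so $D$ is globally defined. It satisfies $D(\alpha\beta)=\{\alpha,\beta\}$ for $\alpha\in\cA$ and $\beta\in\cB$. The algebraic part of the proof is the following identity between operators.

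\begin{proposition}\label{identity}
Each $X_{g_j}$ is a finite sum of operators $X_{f_1}\cdots X_{f_l}DR$, where $l\ge0$, the $f_i$ belong to $\cA\cup\cB$, and $R$ is a differential operator with analytic coefficients.
\end{proposition}

We deduce it from a lemma which holds, with the same proof, in the analytic and in the smooth category.

\begin{lemma}\label{ideal}
Let $\cR$ be a vector space of differential operators which contains $D$. Assume that $TR$ and $X_fT$ belong to $\cR$ for every $T\in\cR$, every differential operator $R$ and every $f\in\cA\cup\cB$. Then the ideal of functions
\[I:=\{h:\ X_g\circ h\in\cR\text{ for every function }g\}\]
contains $\{a,b\}^3$ for all $a\in\cA$ and $b\in\cB$.
\end{lemma}
\begin{proof}
Let $T\in\cR$ and $f\in\cA\cup\cB$. The field $X_f$ commutes with multiplication by $f$, and $X_{f^k}=kf^{k-1}X_f$. Therefore the operators
\begin{align*}
X_f[T,f]&=X_fTf-\tfrac12X_{f^2}T,\\
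X_f[[T,f],f]&=X_fTf^2-X_{f^2}Tf+\tfrac13X_{f^3}T
\end{align*}
belong to $\cR$. By \eqref{D}, $Y:=[D,a]$ is the vector field $\sum_j\{a,p_j\}\partial_{p_j}$. The first formula gives $X_aY\in\cR$. Since
\[[[X_aY,b],b]=2X_a(b)\,Y(b)=2\{a,b\}^2,\]
the second gives $X_b\circ\{a,b\}^2\in\cR$. Exchanging the two factors of $V$ changes $D$ into $-D$, so also $X_a\circ\{a,b\}^2\in\cR$.

In this last relation replace $a$ by $a+tf$, with $f\in\cA$, and take the coefficient of $t$:
\[X_f\circ\{a,b\}^2+2X_a\circ\big(\{a,b\}\{f,b\}\big)\in\cR.\]
Multiply on the right by $\{a,b\}$. The second term then lies in $\cR$, hence so does $X_f\circ\{a,b\}^3$. By symmetry this also holds for $f\in\cB$. Finally, \eqref{div} applied to $\xi=uX_g$ gives $X_g=\sum_jX_{g_j}\circ\gamma_j(X_g)$ for every function $g$. Thus $\{a,b\}^3\in I$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{identity}]
Let $\cR$ be the space of all finite sums of the stated form. By the lemma, $I$ contains a non-zero analytic function $h_0$. Moreover $I$ is stable under $X_f$ for $f\in\cA\cup\cB$, because
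\[X_g\circ(X_fh)=X_f\circ X_g\circ h-X_g\circ h\circ X_f-X_{\{f,g\}}\circ h .\]
Since $V$ is connected, $h_0$ vanishes to finite order at each point. So, at each point, some iterated derivative of $h_0$ along the $X_{g_j}$ is non-zero. By compactness, a finite sum of squares of elements of $I$ is positive on $V$. Hence $1\in I$.
\end{proof}

We turn to the estimates. We may assume that $d=\dim P$. Fix $\rho_0<\frac12$ such that $\omega$, the $g_j$, the $\gamma_j$, and the finitely many $f_i$ and $R$ of Proposition \ref{identity} extend holomorphically beyond the compact closure of $V_{\rho_0}$, with $\omega$ non-degenerate. The letters $C$ and $c$ denote positive constants which depend only on these data. A holomorphic function or vector field is \emph{real} if it commutes with conjugation.

We measure a Hamiltonian $H=\dv\xi$ by the norm of $\xi$, because this is what \eqref{div} requires. The next lemma, proved in Section \ref{bounds}, is one step of a Newton scheme.

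\begin{lemma}\label{newton}{\rm\bf(Correction lemma)}
There are $\theta,C_0>0$ with the following property. Let $0<2\delta<\rho\le\rho_0$ and $0<\eps\le\delta^{C_0}$. Let $H_t=\dv\xi_t$, where $\xi_t$ is real, continuous in $t$, and $\|\xi_t\|_\rho\le\eps$. Then
\[\phi_H=\phi_{H'}\circ w\quad\text{on }V_{\rho-2\delta},\]
where:
\begin{itemize}
\item $H'_t=\dv\xi'_t$, with $\xi'_t$ real, continuous in $t$, and $\|\xi'_t\|_{\rho-\delta}\le\eps^{1+\theta}$;
\item $w$ is a word of length at most $C\delta^{-2d}\log^d(1/\eps)$ and of size at most $\eps^\theta$ on $V_{\rho-\delta}$.
\end{itemize}
\end{lemma}

\begin{proposition}\label{local}
For every $\rho\le\rho_0$ there are $\eps_0,C_\rho>0$ with the following property. Let $H_t=\dv\xi_t$ be as above, with $\|\xi_t\|_\rho\le\eps_0$, and let $\eps\in(0,\frac12)$. Then there is a word $w$ of length at most $C_\rho\log^d(1/\eps)$, and of size at most $1$ on $V_{3\rho/4}$, such that $\dist_{\rho/4}(\phi_H,w)\le\eps$.
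\end{proposition}
\begin{proof}
We apply Lemma \ref{newton} $J$ times. The losses $\delta_j$ are chosen to be largest at both ends of the iteration: the first steps need this to be admissible, and the last steps need it to be short. Put
\[\lambda:=(1+\theta)^{1/4},\qquad \delta_*:=\frac{\rho}{16}(1-\lambda^{-1}),\]
\[\delta_j:=\delta_*\lambda^{-\min(j,J-j)},\qquad \eps_j:=\eps_0^{(1+\theta)^j}.\]
Then $\sum_{j<J}\delta_j\le\rho/8$. If $\eps_0$ is small enough, independently of $J$, we have $\eps_j\le(\delta_*\lambda^{-j})^{C_0}\le\delta_j^{C_0}$ for all $j$. So we obtain Hamiltonians $H^0=H,H^1,\dots,H^J$ and words $w_j$ such that
\[\phi_{H^j}=\phi_{H^{j+1}}\circ w_j\ \text{ on }V_{3\rho/4},\qquad H^j_t=\dv\xi^j_t,\qquad\|\xi^j_t\|_{7\rho/8}\le\eps_j.\]

The word $w:=w_{J-1}\circ\dots\circ w_0$ has size at most $\sum_j\eps_j^\theta$ on $V_{7\rho/8}$. For small $\eps_0$ this is less than $1$, and the flows of the successive potentials of $w$ keep $V_{\rho/4}$ inside $V_{\rho/2}$. Hence $\phi_H=\phi_{H^J}\circ w$ on $V_{\rho/4}$, and Cauchy's inequalities give
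\[\dist_{\rho/4}(\phi_H,w)\le C\rho^{-2}\eps_J.\]
Since $\delta_j\ge\delta_*\lambda^{-(J-j)}$, the length of $w$ is at most
\[C\sum_{j<J}\delta_j^{-2d}\log^d(1/\eps_j)\le C\delta_*^{-2d}\log^d(1/\eps_J)\sum_{j<J}(1+\theta)^{-(J-j)d/2}.\]
The last sum is bounded independently of $J$. Take the least $J\ge1$ with $C\rho^{-2}\eps_J\le\eps$. Then $\log(1/\eps_J)$ is at most a constant, depending on $\rho$, times $\log(1/\eps)$.
\end{proof}

To reach an arbitrary Hamiltonian map, we need to solve $\dv\xi=H$ only once, and any loss of domain is acceptable.

\begin{lemma}\label{green}
For every $\rho'\le\rho_0$ there are $\rho\le\rho_0$ and a bounded linear map $H\mapsto\xi$, from real holomorphic functions on $V_{\rho'}$ which are bounded and have zero mean on $V$, to bounded real holomorphic vector fields on $V_\rho$, such that $\dv\xi=H$.
\end{lemma}
\begin{proof}
Take an analytic Riemannian metric on $V$. The operator $\Delta=\dv\nabla$ is elliptic and self-adjoint with respect to $\omega^n$, and its kernel consists of the constants. Put $\xi:=\nabla\Delta^{-1}H$. This field is analytic by elliptic regularity. So the convex symmetric sets $\{H:\|\xi\|_{1/k}\le k\}$, $k\ge1/\rho_0$, cover the Banach space in question. They are closed by Montel's theorem. By Baire's theorem one of them is a neighborhood of $0$.
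\end{proof}

We can now finish the proof of the main theorem. Let $f=\phi_H$. After subtracting the mean of $H_t$, Lemma \ref{green} gives $H_t=\dv\xi_t$, with $\xi_t$ continuous in $t$ and bounded on some $V_\rho$. Cut the time interval into $N$ equal parts, so that $f=f_N\circ\dots\circ f_1$, where $f_i$ is generated by $\frac1NH_{(i-1+t)/N}$. Fix $N$ so large that Proposition \ref{local} applies to every $f_i$. It gives words $w_i$ with $\dist_{\rho/4}(f_i,w_i)\le\eps$.

Choose $\rho_1\le\rho/16$ such that every $f_i\circ\dots\circ f_1$ sends $V_{\rho_1}$ into $V_{\rho/16}$. The $f_i$ are Lipschitz on $V_{\rho/8}$. By induction on $i$, for small $\eps$, the map $w_i\circ\dots\circ w_1$ sends $V_{\rho_1}$ into $V_{\rho/8}$ and is $O(\eps)$-close to $f_i\circ\dots\circ f_1$ on $V_{\rho_1}$. The word $w_N\circ\dots\circ w_1$ has length at most $NC_\rho\log^d(1/\eps)$ and size at most $N$ on $V_{\rho_1}$. As $N$ and $\rho_1$ do not depend on $\eps$, the theorem follows.\qed

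\begin{proof}[Proof of the upper bound in Corollary \ref{open}]
Take for the $g_j$ the coordinates, each angle $q_i$ being replaced by $\cos2\pi q_i$ and $\sin2\pi q_i$. Proposition \ref{identity} still holds. Indeed, Lemma \ref{ideal} with $b=p_1$ shows that $I$ contains $1$, or the positive function $\cos^62\pi q_1+\sin^62\pi q_1$.

Let $f=\phi_H$. Choose $Q_0\times P_0$ containing the trajectories issued from $K$, where each factor is $\T^n$ or a closed ball centered at $0$. Let $Q_\rho$ and $P_\rho$ now be the complex $\rho$-neighborhoods of $Q_0$ and $P_0$. The proofs of Lemma \ref{newton} and Proposition \ref{local} use only \eqref{div}, Proposition \ref{identity}, and estimates on these relatively compact domains. They apply unchanged, with potentials defined on $V_{3\rho/4}$. Lemma \ref{green} is replaced by the formula $\xi_t=(\int_0^{p_1}H_t\,dp_1)\,\partial_{p_1}$. We conclude as above, on a neighborhood of $K$ which every $f_i\circ\dots\circ f_1$ sends into $V_{\rho/16}$.

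It remains to make the potentials global. Those on $\T^n$ already are. The others are holomorphic on a convex domain, so they are locally uniform limits of real polynomials. Since all trajectories involved stay in $V_{\rho/2}$, replacing them by polynomials changes the word as little as we wish, and keeps its length.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
The discussion of split forms is unchanged. Assume that $\omega$ is not split, and let $G$ be the $C^\infty$-closure of the group of words. The vector fields whose flows lie in a closed group of diffeomorphisms of a closed manifold form a closed Lie algebra. This is a consequence of the Trotter and commutator formulas; see \cite[Prop.~B.1]{BGH}. So
\[\mathcal P:=\{H\in C^\infty(V):\phi^t_H\in G\text{ for all }t\}\]
is a closed Lie algebra. It is invariant under composition with words.

Let $\cR$ be the space of differential operators with image in $\mathcal P$. It contains $D$, since sums of products $\alpha(q)\beta(p)$ are dense in $C^\infty(V)$. By Lemma \ref{ideal}, $I\ne0$. If $h\in I$ and $w$ is a word, then $h\circ w\in I$, because
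\[\{g,(h\circ w)u\}=\{g\circ w^{-1},h\cdot(u\circ w^{-1})\}\circ w .\]
The words act transitively on $V$, as their orbits are open. So the elements of $I$ have no common zero, and $1\in I$. By \eqref{div}, $\mathcal P$ contains every divergence, that is, every function of zero mean. Thus $G$ contains all autonomous Hamiltonian flows. Approximating $H_t$ by Hamiltonians which are piecewise constant in time, we see that $G$ contains every $\phi_H$.
\end{proof}

\section{Proof of optimality}
We choose $f$ at random, and compare the number of possible jets of $f$ with the number of jets of short words. Put $d':=2n-d=\max(\dim Q,\dim P)$.

Fix $x_0\in V$ and an analytic chart $z$ centered at $x_0$. In case (a), take the affine coordinates. Choose analytic functions $y_1,\dots,y_{2n}$ on $V_{\rho_0}$, real and bounded, with $y_i=z_i+O(|z|^2)$. Choose $\kappa\in(0,1)$ with $\kappa\|y_i\|_{\rho_0}\le\frac12$ for all $i$. Let
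\[H:=\sum_{|\alpha|\ge3}t_\alpha y^\alpha,\qquad f:=\phi^1_H,\]
where the $t_\alpha$ are independent and uniformly distributed in $[-\kappa^{|\alpha|},\kappa^{|\alpha|}]$. These Hamiltonians are uniformly bounded on $V_{\rho_0}$. So all the maps $f$ extend to a common complex neighborhood of $V$, and they fix $x_0$.

Let $J_rg$ be the list of Taylor coefficients of order at most $r$ of a map $g$ at $x_0$, in the chart $z$. It has $O(r^{2n})$ entries, and we use the maximum norm.

\begin{lemma}\label{ball}
There are $A,c>0$ such that, for all $r\ge2$, the probability that $J_rf$ lies in a given cube of radius $2e^{-Ar}$ is at most $\exp(-cr^{2n+1})$.
\end{lemma}
\begin{proof}
The field $X_H$ has no constant or linear term at $x_0$. Hence, for $k\ge2$, the term of degree $k$ of $f$ is the sum of two parts. One depends only on the $t_\alpha$ with $|\alpha|\le k$. The other is the Hamiltonian vector field of $\sum_{|\alpha|=k+1}t_\alpha z^\alpha$ for the constant form $\omega(x_0)$.

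So, once the $t_\alpha$ with $|\alpha|\le k$ are given, the condition on the terms of degree $k\le r$ confines each $t_\alpha$ with $|\alpha|=k+1$ to an interval of length $Ce^{-Ar}$. For each such $\alpha$ this has probability at most $Ce^{-Ar}\kappa^{-r-1}$, which is less than $e^{-r}$ if $A$ is large. Condition successively on $k=2,\dots,r$. There are at least $cr^{2n}$ indices with $3\le|\alpha|\le r+1$, and the bound follows.
\end{proof}

Fix $L$ and a small $\rho$. Constants denoted by $C'$ or $c'$ may depend on them. By Cauchy's inequalities there is $B>0$ such that, for large $r$,
\begin{equation}\label{jets}
|J_rf|\le e^{Br},\qquad \dist_\rho(f,w)\le e^{-(A+B)r}\ \Longrightarrow\ |J_rf-J_rw|\le e^{-Ar}.
\end{equation}
Let $W(M,r)$ be the set of words of length at most $M$ which satisfy $\dist_\rho(f,w)\le e^{-(A+B)r}$ for at least one $f$ of our family. In case (b), we keep only those of size at most $L$ on $V_\rho$. Adding trivial shears, we may assume that they all have length $M$.

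\begin{lemma}\label{cover}
For large $r$ and $1\le M\le r^d$, the set $J_r(W(M,r))$ is covered by at most $\exp(C'Mr^{d'+1})$ cubes of radius $e^{-Ar}$.
\end{lemma}
\begin{proof}
\emph{Case (a).} Since $\omega$ is constant, the vector field of a potential $v(q)$ depends only on $q$. So every shear lifts to a map of $\R^{2n}$ of the form $x\mapsto x+g(q)$ or $x\mapsto x+g(p)$. Fix one of the $2^M$ possible sequences of types. Take as variables the Taylor coefficients of order at most $r$ of the $M$ functions $g$, at the successive points of the orbit of $x_0$. There are $N\le2nM(r+1)^{d'}$ of them. By the chain rule and induction on $M$, the entries of $J_rw$ are fixed polynomials of degree at most $Mr$ in these variables.

Warren's theorem \cite{War} states that $\mu\ge N$ real polynomials of degree at most $\Delta$ in $N$ variables take at most $(4e\Delta\mu/N)^N$ sign patterns in $\{-,+\}^\mu$. Replace each polynomial $F$ by the pair $F\pm t$ with $t$ small, and add polynomials if $\mu<N$. We see that any $\mu\ge1$ such polynomials take at most $(8e\Delta\mu)^N$ patterns in $\{-,0,+\}^\mu$.

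Apply this to the differences between the entries of $J_rw$ and the multiples of $e^{-Ar}$ of modulus at most $3e^{Br}$. Here $\Delta\le r^{d+1}$ and $\mu\le e^{C'r}$. By \eqref{jets}, the sign pattern of a word in $W(M,r)$ determines its jet up to $e^{-Ar}$. So $2^M\exp(C'rN)$ cubes suffice.

\emph{Case (b).} We use Lemma \ref{rank} below, with $\delta=\rho/2$, for functions on either factor. It shows that every potential with $\|h\|_\rho\le L$ is $C'2^{-k}$-close on $V_{\rho/2}$ to a combination, with bounded coefficients, of $C'k^{d'}$ fixed bounded functions. Rounding the coefficients, we divide these potentials into $\exp(C'k^{d'+1})$ classes of diameter $C'2^{-k}$ for $\|\cdot\|_{\rho/2}$.

View a word of size at most $L$ as the flow of a time-dependent vector field. On $V_{\rho/4}$, the time integral of the norm of its derivative is at most $C'$. The flow preserves $V$, so by Gr\"onwall's inequality it keeps some $V_{\rho'}$ inside $V_{\rho/8}$, with $\rho'$ depending only on $\rho$ and $L$. By the same inequality, two such words whose corresponding potentials lie in the same classes are $C'M2^{-k}$-close on $V_{\rho'}$. For $k$ a large multiple of $r$, their $r$-jets differ by at most $e^{-Ar}$. There are $\exp(C'Mr^{d'+1})$ sequences of $M$ classes.
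\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Take $M=\lfloor c'r^d\rfloor$ with $c'$ small, and recall that $d+d'=2n$. By \eqref{jets} and the two lemmas, the event that $f$ is $e^{-(A+B)r}$-close on $V_\rho$ to a word of $W(M,r)$ is contained in an event of probability at most
\[\exp\big(C'c'r^{2n+1}-cr^{2n+1}\big)\le e^{-r}\]
for large $r$. By the Borel--Cantelli lemma, almost surely this happens for only finitely many $r$. Taking $r=\lfloor\log(1/\eps)/(A+B)\rfloor$ gives the required bound for the pair $(\rho,L)$. It is enough to treat the countably many pairs $(1/k,k)$ with $k$ large. So almost every $f$ has the property in the theorem.

If $f$ has this property, so does $f\circ w_0$ for every word $w_0$. Indeed, if $w$ approximates $f\circ w_0$, then $w\circ w_0^{-1}$ approximates $f$ on a smaller neighborhood, and its length and size exceed those of $w$ by constants. The maps $f\circ w_0$ are dense by the main theorem.
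\end{proof}

In case (a) we used only the form of the lifted shears and a complex neighborhood of $x_0$. Taking $x_0\in K$, and lifting $f$ from $\T^n\times\T^n$, we obtain the last assertion of Corollary \ref{open}.

\section{Bounds on compositions}\label{bounds}
It remains to prove Lemma \ref{newton}. By Cauchy's inequalities, a fixed differential operator of order $k$ has norm at most $C\delta^{-k}$ from $\|\cdot\|_\rho$ to $\|\cdot\|_{\rho-\delta}$. With Gr\"onwall's inequality this gives the following fact, valid also for complex Hamiltonians.
\begin{itemize}
\item[$(*)$] If $\int\|G_t\|_\rho\,dt\le c\delta^2$, then the flow of $G$ between any two times is defined on $V_{\rho-\delta}$ and moves its points by less than $\delta/2$. Its differential and the inverse of its differential have norm at most $2$ there.
\end{itemize}

The exponent $d$ comes from separating the variables. The next lemma does not use the assumption $\dim P\le\dim Q$.

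\begin{lemma}\label{rank}
Let $d=\dim P$, $0<\delta<\rho\le\rho_0$ and $k\ge1$. There are $N\le C\delta^{-2d}k^d$ real holomorphic functions $\beta_i(p)$, with $\|\beta_i\|_{\rho-\delta}\le C\delta^{-d}$, which have the following property. For every real $u$ with $\|u\|_\rho\le1$, there are real holomorphic functions $\alpha_i(q)$ such that
\[\|\alpha_i\|_\rho\le C,\qquad\Big\|u-\sum_{i\le N}\alpha_i\beta_i\Big\|_{\rho-\delta}\le C\delta^{-d}2^{-k}.\]
\end{lemma}
\begin{proof}
Let $\mathcal H$ be the Hilbert space of square integrable holomorphic functions on $P_\rho$. By the mean value inequality, $|h|\le C\delta^{-d}\|h\|_{\mathcal H}$ on $P_{\rho-\delta/2}$.

Cover $P_{\rho-\delta}$ by $C\delta^{-2d}$ coordinate balls of radius $c\delta$ whose doubles lie in $P_{\rho-\delta/2}$. We may assume that the set of centers is invariant under conjugation. Let $\mathcal H_0$ be the subspace of functions vanishing to order at least $k$ at every center. It has codimension $N\le C\delta^{-2d}k^d$. By the Schwarz lemma,
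\[\sup_{P_{\rho-\delta}}|h|\le C\delta^{-d}2^{-k}\|h\|_{\mathcal H}\qquad\text{for }h\in\mathcal H_0.\]
The space $\mathcal H_0^\perp$ is invariant under conjugation, so it has an orthonormal basis of real functions $\beta_i$. Put $\alpha_i(q):=\langle u(q,\cdot),\beta_i\rangle_{\mathcal H}$. These functions are real, holomorphic and bounded by $C$. The function $u(q,\cdot)-\sum_i\alpha_i(q)\beta_i$ is the orthogonal projection of $u(q,\cdot)$ on $\mathcal H_0$, so its norm is at most $C$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{newton}]
Let $\ell\ge2$ be the largest value of $l+2$ in Proposition \ref{identity}. Put
\[\theta:=\frac1{2\ell},\qquad\sigma:=\eps^{1/\ell},\qquad\Lambda:=\frac1\delta+\log\frac1\eps,\qquad r_i:=\rho-\frac{i\delta}5 .\]
All our losses will be of the form $\Lambda^C$, with $C$ independent of $C_0$. Since $\eps\le\delta^{C_0}\le2^{-C_0}$, we can choose $C_0$ at the end so that each of them is at most $\frac12\eps^{-\theta}$.

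\medskip\noindent\emph{Step 1: decomposition into brackets.}
Let $\eta_t:=\xi_t/\eps$ and $\eta:=\int_0^1\eta_t\,dt$. By \eqref{div} and Proposition \ref{identity}, $\dv\eta$ is a sum of at most $C$ terms $X_{f_1}\cdots X_{f_l}Du$, with $u$ real and $\|u\|_{r_1}\le\Lambda^C$. Apply Lemma \ref{rank} to each $u$, with $k=\lceil\log_2(1/\eps)\rceil$. We get $u=\sum_i\alpha_i\beta_i+u'$ with $\|u'\|_{r_2}\le\Lambda^C\eps$.

We have $D(\alpha_i\beta_i)=\{\alpha_i,\beta_i\}$. Moreover, by \eqref{D} and the identity $X_fv=\dv(vX_f)$, the function $X_{f_1}\cdots X_{f_l}Du'$ is the divergence of a fixed differential operator applied to $u'$. Therefore
\begin{equation}\label{decomp}
\dv\eta=\sum_{i\le N}Z_i+\dv\zeta,\qquad N\le C\delta^{-2d}\log^d(1/\eps),\qquad\|\zeta\|_{r_3}\le\Lambda^C\eps .
\end{equation}
Here $\zeta$ is real, and each $Z_i$ has the form
\[Z=\{h_1,\{h_2,\dots,\{h_{j-1},h_j\}\dots\}\},\qquad 2\le j\le\ell,\]
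with potentials bounded by $\Lambda^C$ on $V_{r_2}$.

\medskip\noindent\emph{Step 2: the word.}
For two maps write $[F,G]:=G^{-1}\circ F^{-1}\circ G\circ F$. Suppose that $F=\mathrm{id}+s^aX+O(s^{a+1})$ and $G=\mathrm{id}+s^bY+O(s^{b+1})$, with $a,b\ge1$. Then
\[[F,G]=\mathrm{id}+s^{a+b}[X,Y]+O(s^{a+b+1}).\]
Indeed, on functions, $[F,G]^*=1+(F^*G^*-G^*F^*)(F^*)^{-1}(G^*)^{-1}$. Thus, for $Z$ as above, the word
\[w_Z(s):=[\phi^s_{h_1},[\phi^s_{h_2},\dots,[\phi^s_{h_{j-1}},\phi^{s^{\ell-j+1}}_{h_j}]\dots]]\]
has length at most $C$ and equals $\mathrm{id}+s^\ell X_Z+O(s^{\ell+1})$.

Let $w(s):=w_{Z_N}(s)\circ\dots\circ w_{Z_1}(s)$ and $w:=w(\sigma)$. This word has the required length. Its size on $V_{\rho-\delta}$ is at most $\Lambda^C\sigma\le\eps^\theta$.

Let $E(s)$ be $w(s)^{-1}$ followed by the time-one map of the Hamiltonian $(s^\ell\dv\eta_t)_t$. Then $E(\sigma)=\phi_H\circ w^{-1}$, and \eqref{decomp} gives
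\begin{equation}\label{order}
E(s)=\mathrm{id}+s^\ell X_{\dv\zeta}+O(s^{\ell+1})\qquad\text{as }s\to0.
\end{equation}
We shall use \eqref{order} only to identify Taylor coefficients in $s$, so no uniformity is needed in it.

\medskip\noindent\emph{Step 3: a Hamiltonian for the error.}
By concatenation, $E(s)$ is the map from time $0$ to time $T$ of a Hamiltonian $G_{s,t}$, where $T=\mathrm{length}(w)+1\le\Lambda^C$. On each unit interval but the last, $G_{s,t}$ has the form $\pm s^ah$ with $a\ge1$. In a commutator every shear is paired with its inverse, so
\begin{equation}\label{mean}
\int_0^TG_{s,t}\,dt=s^\ell\dv\eta .
\end{equation}
For complex $s$ with $|s|\le1$, we have $\|G_{s,t}\|_{r_3}\le|s|\Lambda^C$ and $\|\partial_sG_{s,t}\|_{r_3}\le\Lambda^C$. Hence there is $s_1=\Lambda^{-C}$ such that, for $|s|\le s_1$, the fact $(*)$ applies on $V_{r_4}$ to the flow $\psi_s^{t,t'}$ of $G_s$ from time $t$ to time $t'$. In particular $E(s)$ sends $V_{r_5}$ into $V_{r_4}$.

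By variation of constants, on $V_{r_5}$,
\[\partial_sE(s)=X_{K_s}\circ E(s),\qquad K_s:=\int_0^T\partial_sG_{s,t}\circ\psi_s^{T,t}\,dt .\]
The flow preserves the volume. So, for every function $F$,
\[F\circ\psi_s^{T,t}-F=-\int_t^T(X_{G_{s,\tau}}F)\circ\psi_s^{T,\tau}\,d\tau=-\dv\int_t^T(\psi_s^{T,\tau})^*(FX_{G_{s,\tau}})\,d\tau .\]
Together with \eqref{mean}, this gives $K_s=\dv\chi_s$, where
\[\chi_s:=\ell s^{\ell-1}\eta-\int_0^T\!\!\int_t^T(\psi_s^{T,\tau})^*\big(\partial_sG_{s,t}\,X_{G_{s,\tau}}\big)\,d\tau\,dt .\]
This vector field is holomorphic in $s$, real for real $s$, and satisfies $\|\chi_s\|_{r_4}\le\Lambda^C$ for $|s|\le s_1$. So $\chi_s=\sum_is^i\chi^{(i)}$ with $\|\chi^{(i)}\|_{r_4}\le\Lambda^Cs_1^{-i}$.

By \eqref{order}, $X_{K_s}=\ell s^{\ell-1}X_{\dv\zeta}+O(s^\ell)$. Therefore $K_s$ has the same Hamiltonian vector field as $\dv\tilde\chi_s$, where
\[\tilde\chi_s:=\ell s^{\ell-1}\zeta+\sum_{i\ge\ell}s^i\chi^{(i)} .\]
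By the choice of $C_0$ we have $\sigma\le s_1/2$. So, for $0\le s\le\sigma$,
\[\|\tilde\chi_s\|_{r_4}\le\Lambda^C(\eps+\sigma^\ell s_1^{-\ell})\le\Lambda^{C}\eps,\]
with a larger $C$ in the last term. Put $\xi'_t:=\sigma\tilde\chi_{t\sigma}$ and $H'_t:=\dv\xi'_t$. Then
\[\|\xi'_t\|_{\rho-\delta}\le\Lambda^C\eps^{1+1/\ell}\le\eps^{1+\theta}.\]
The flow of $H'$ from time $0$ to time $t$ is $E(t\sigma)$, so $\phi_{H'}=\phi_H\circ w^{-1}$ on $V_{\rho-\delta}$. By $(*)$, $w$ sends $V_{\rho-2\delta}$ into $V_{\rho-\delta}$. Hence $\phi_H=\phi_{H'}\circ w$ on $V_{\rho-2\delta}$.
\end{proof}

\end{document}
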